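# A one-page proof of Schwartz's sunburst theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwartz proved that a regular sunburst and a balanced sunburst have a unique relative rotation at which they support adapted polygons. These polygons form a periodic orbit of symplectic tiling billiards, and they underlie his hyperbolic structure on spaces of equilateral polygons. We give a one-page proof using $2\times2$ determinants, the inequality $\sin t\ge 2t/\pi$, and the intermediate value theorem. The same proof allows the first sunburst to be arbitrary, provided the balance condition is weighted by its angles.

## 1. Statement and background

An *$N$-sunburst* is a system of $N$ rays from the origin whose convex hull is the plane $\mathbb C$. We describe two $N$-sunbursts $A$ and $B$ by their unit vectors $a_k=e^{i\alpha_k}$ and $b_k=e^{i\beta_k}$, for $k\in\mathbb Z$, labelled counterclockwise. Thus
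$$0<\alpha_{k+1}-\alpha_k<\pi,\qquad \alpha_{k+N}=\alpha_k+2\pi,$$
and likewise for $\beta$. Write $\gamma_k=\alpha_{k+1}-\alpha_k$. Sums and products run over one period, so $\sum\gamma_k=2\pi$. We call $A$ *regular* if every $\gamma_k$ equals $2\pi/N$, and $B$ *balanced* if $\sum b_k=0$.

Let $P$ and $Q$ be closed $N$-gons inscribed in $A$ and $B$, with vertices $p_k=r_ka_k$ and $q_k=s_kb_k$, where $r_k,s_k>0$. They are *adapted* if, for every $k$,
$$p_{k+1}-p_k\in\mathbb R_{>0}\,(-b_k),\qquad q_k-q_{k-1}\in\mathbb R_{>0}\,a_k. \tag{1}$$
The signs express Schwartz's convention that the rays of $A$ point outward and those of $B$ point inward. His labels for our $k$th rays are $A_{2k-1}$ and $B_{2k}$. Adapted polygons are automatically counterclockwise and strictly convex: each has one side in each sector, and by (1) it turns left at every vertex.

**Theorem.** *Let $A$ and $B$ be $N$-sunbursts such that*
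$$\sum\gamma_kb_k=0. \tag{2}$$
*Then exactly one rotation of $B$ about the origin makes the pair support adapted polygons. Each of the two polygons is unique up to dilation. In particular, this holds when $A$ is regular and $B$ is balanced.*

**Previous work.** The regular, balanced case is the main theorem of Schwartz [S, Theorem 1.1, restated as Theorem 3.10]. His is the only proof I know of. The recent paper of Daly and Lander [DL] quotes the result from [S]. Schwartz's proof passes through thirteen auxiliary statements and has three parts.

1. The polygon $P$ closes if and only if $Q$ does, as first noticed by Westermann. Schwartz proves this by passing to complex lines in $\mathbb C^2$, moving one line at a time, and showing that a meromorphic function has no poles.
2. Some rotation lets the orbits circle the origin. This uses a homotopy through balanced sunbursts, a lifting of arcs along that homotopy, Helly's theorem, a calculus lemma, and a reflection argument.
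3. A monotonicity argument selects the unique rotation at which $P$ closes.

Inscribing a polygon with prescribed exterior angles in given rays is also the planar case of Alexandrov's curvature problem [A, §9.1]. We use nothing from that theory.

**What is new.** Both polygons are governed by the same $2N$ determinants, so their closing conditions are the same equation. This removes part 1 altogether. The determinants also give explicit real endpoints for the admissible rotations, which reduces part 2 to a single estimate, with no deformation argument. The extension to arbitrary $A$ under (2) appears to be new and takes no extra work.

Two ideas are kept from [S]: projecting the balance relation onto a bisector, and the monotonicity in part 3. Inequality (6) below is equivalent to the one behind [S, Lemma 3.9]. All of these are proved here.

Section 2 is the whole proof. Sections 3 and 4 give consequences.

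## 2. Proof of the theorem

Write $[u,v]=\det(u,v)$, so that $[e^{is},e^{it}]=\sin(t-s)$.

### Step 1. One closing condition for both polygons

Suppose $[u,v]>0$. Then $v-u$ is a positive multiple of a nonzero vector $c$ if and only if $[u,c]=[v,c]>0$. Indeed, the equality says that $v-u=tc$ for some real $t$, and then $[u,v]=t[u,c]$.

Put $D_k=[b_k,a_k]$ and $E_k=[b_k,a_{k+1}]$. Since $[p_k,p_{k+1}]>0$ and $[q_{k-1},q_k]>0$, the two conditions in (1) become, respectively,
$$r_kD_k=r_{k+1}E_k>0,\qquad s_{k-1}E_{k-1}=s_kD_k>0. \tag{3}$$
Each of these recurrences has a positive $N$-periodic solution if and only if
$$D_k,E_k>0\ \text{ for all }k,\qquad\text{and}\qquad \prod D_k=\prod E_k. \tag{4}$$
Each solution is then unique up to scale.

Now replace every $b_k$ by $e^{-i\theta}b_k$. The determinants become
$$D_k=\sin(\theta-x_k),\qquad E_k=\sin(y_k-\theta),$$
where
$$x_k=\beta_k-\alpha_k,\qquad y_k=\pi+\beta_k-\alpha_{k+1}.$$
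These real sequences are $N$-periodic, and $y_k-x_k=\pi-\gamma_k\in(0,\pi)$. So $D_k$ and $E_k$ are both positive exactly when $\theta\in(x_k,y_k)$ modulo $2\pi$.

### Step 2. The intervals $(x_k,y_k)$ overlap

We claim that
$$x_n<y_m\qquad\text{for all }m,n. \tag{5}$$
Concavity of sine gives $\sin(w/2)\ge w/\pi$ on $[0,\pi]$, and hence
$$(2\pi-w)\sin(w/2)>w\qquad(0<w<\pi). \tag{6}$$

Suppose $x_n\ge y_m$. By periodicity, and because $x_m<y_m$, we may assume $m<n<m+N$. Our supposition reads
$$\beta_n-\beta_m\ge\pi+w,\qquad\text{where } w=\alpha_n-\alpha_{m+1}=\sum_{m<k<n}\gamma_k .$$
Consecutive rays are less than $\pi$ apart, so $n>m+1$ and $w>0$. Also $\beta_n-\beta_m<2\pi$, so $w<\pi$.

The vectors $b_n,\dots,b_{m+N}$ have total weight $2\pi-w$ in (2), and they lie on an arc of the unit circle of length at most $\pi-w$. Each therefore has inner product at least $\sin(w/2)$ with the midpoint $c$ of that arc. The remaining vectors have total weight $w$ and inner product at least $-1$ with $c$. Thus
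$$0=\sum\gamma_k\langle b_k,c\rangle\ge(2\pi-w)\sin(w/2)-w>0,$$
a contradiction. This proves (5).

### Step 3. The unique rotation

By (5), the intervals $(x_k,y_k)$ intersect in the nonempty interval
$$J=(\max x_k,\ \min y_k).$$
They share a point and each is shorter than $\pi$, so reduction modulo $2\pi$ is injective on their union. Hence the positivity conditions in (4) hold exactly when $\theta\in J$ modulo $2\pi$.

At the left endpoint of $J$ we have $\prod D_k=0<\prod E_k$. At the right endpoint we have $\prod D_k>0=\prod E_k$. So the two products agree somewhere in $J$. They agree only once, because each ratio
$$\frac{E_k}{D_k}=\cos\gamma_k+\sin\gamma_k\,\cot(\theta-x_k)$$
is positive and strictly decreasing on $J$. Thus (4) holds for exactly one $\theta$ modulo $2\pi$. ∎

## 3. Remarks

**The billiard formulation.** In the terminology of [S], the pair $(A,B)$ is a *weave* if each $-b_k$ is the direction of a segment from the open ray through $a_k$ to the open ray through $a_{k+1}$. By Step 1, this means that all $D_k$ and $E_k$ are positive. The *woven orbits* of a weave are the solutions of (1), not required to be periodic. By (3), they satisfy
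$$p_{k+N}=\lambda p_k,\qquad q_{k+N}=\lambda^{-1}q_k,\qquad \lambda=\prod D_k/E_k>0 .$$
So (4) says exactly that $(A,B)$ is a weave with periodic woven orbits. The theorem therefore also contains the formulation in [S, Theorem 3.10].

**Why the two scale factors are reciprocal.** Schwartz writes that he would prefer a geometric proof that the two polygons close together [S, §3.2]. Here is one. A billiard move either slides $p$ parallel to $q$ or slides $q$ parallel to $p$. Both moves preserve the nonzero signed area $[q,p]$. If one circuit takes $(p,q)$ to $(\lambda_Ap,\lambda_Bq)$, it follows that $\lambda_A\lambda_B=1$. The same argument works in $\mathbb C^2$ and proves [S, Theorem 3.2].

**Two balanced sunbursts do not suffice.** At the end of [S, §3], Schwartz gives counterexamples for even $N$ when $A$ is not regular, and leaves the odd case open. If adapted polygons exist, the angle sums of the triangles $0q_0q_1$ and $0q_1q_2$ give
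$$(\beta_2-\beta_0)+(\pi-\gamma_1)<2\pi .$$
This condition is unaffected by rotating $B$.

For odd $N\ge5$, take $b_1=1$. Let the other $b_k$ form distinct conjugate pairs with real parts close to $-1/(N-1)$, chosen so that $\sum b_k=0$. Put $a_k=b_{k+1}$. Both labelled sunbursts are balanced. However, $\gamma_1=\beta_3-\beta_2$ can be made arbitrarily small, while $\beta_2-\beta_0$ approaches $\pi+2\arcsin\frac1{N-1}$. The condition then fails, so no rotation works.

## 4. The correspondence between polygons

Schwartz uses his theorem to match equilateral polygons with equiangular ones. We recover this correspondence, now for arbitrary side lengths. Kapovich and Millson [KM] obtained a correspondence in this generality using Schwarz–Christoffel maps; see also [RS].

Fix a sunburst $A$ with angles $\gamma_k$. In this section polygons are labelled, strictly convex and counterclockwise, and are taken up to orientation-preserving similarity. Let $\mathcal L$ consist of those with side lengths proportional to the $\gamma_k$, and $\mathcal E$ of those with exterior angles $\gamma_k$.

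The side directions $b_k$ of a polygon $L\in\mathcal L$ form a sunburst satisfying (2). This identifies $\mathcal L$ with the set of such sunbursts modulo rotation. The theorem then assigns to $L$ a polygon $Q$, which lies in $\mathcal E$ by (1).

**Corollary.** *The map $L\mapsto Q$ is a bijection $\mathcal L\to\mathcal E$. If every $\gamma_k/\pi$ is rational, then $L$ has a representative with algebraic vertices if and only if $Q$ does.*

The inverse map uses a weighted Fermat point. The same device appears for convex polytopes in Bobenko and Izmestiev [BI, §4].

*Proof.* Any $Q\in\mathcal E$ can be rotated so that each $q_k-q_{k-1}$ points along $a_k$. By Step 1, a solution of the second condition in (1) guarantees a solution of the first. So, by uniqueness in the theorem, $L\mapsto Q$ exactly when there is an interior point $z$ of $Q$ for which the vectors
$$u_k(z)=\frac{q_k-z}{|q_k-z|}$$
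are, up to a common rotation, the side directions of $L$.

For bijectivity it therefore suffices to show that each $Q\in\mathcal E$ has exactly one interior point with $\sum\gamma_ku_k(z)=0$. Such points are the critical points of
$$F(z)=\sum\gamma_k|q_k-z| .$$
The vertices are not collinear, so $F$ is strictly convex and has at most one critical point.

For existence, minimize $F$ over the closed region bounded by $Q$. At an interior point of a side, $F$ strictly decreases along the inward normal. At the vertex $q_k$ the interior angle is $\pi-\gamma_k$, so the one-sided derivative of $F$ along the inward bisector is at most
$$\gamma_k-(2\pi-\gamma_k)\sin(\gamma_k/2).$$
This is negative by (6). The minimum is therefore interior, and it is the required critical point.

For the algebraic statement, let $l_k$ be the vertices of $L$, and normalize both polygons to have first two vertices $0$ and $1$. A class has an algebraic representative exactly when its normalized representative is algebraic. The relation $L\mapsto Q$ says that $L\in\mathcal L$, $Q\in\mathcal E$, and
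$$q_k-z=c\,t_k\,(l_{k+1}-l_k)\quad\text{for all }k,$$
for some $z,c\in\mathbb C$ with $|c|=1$ and some $t_k>0$. When every $\gamma_k/\pi$ is rational, these conditions form a finite system of polynomial equations and inequalities with real algebraic coefficients.

By Tarski's transfer principle [BCR, Chapter 5], any such system that has a real solution has a real algebraic solution. Apply this with one of the two polygons fixed and algebraic. The other polygon is uniquely determined, so it is algebraic too. ∎

Area is a quadratic form of signature $(1,N-3)$ on the space of real side-length vectors $(\ell_k)$ with $\sum\ell_ka_k=0$. Scaling to unit area identifies $\mathcal E$ with the interior of a convex polytope in hyperbolic space $\mathbb H^{N-3}$ [BG, T]. The corollary carries this structure to $\mathcal L$.

For $\gamma_k=2\pi/N$ our map is Schwartz's, so this is his hyperbolic structure on convex equilateral polygons. An equiangular polygon has an algebraic representative exactly when its side lengths at unit area are algebraic. The corollary therefore also gives [S, Theorem 1.2]. His subsequent gluing of these polytopes for pentagons and hexagons [S, §5] is unchanged, and we do not repeat it.
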